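\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Aut}{Aut}

\title{Sylow theory and buildings for primitive permutation groups with few open subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith's O'Nan--Scott theorem reduces primitive groups with finite suborbits to finite groups and one-ended almost simple groups, and leaves the latter undescribed. We study the nondiscrete primitive groups in which every proper open subgroup is compact and point stabilisers are virtually pro-$p$. These include the isotropic simple algebraic groups over non-archimedean local fields, and every nondiscrete, compactly generated, topologically simple, locally pro-$p$ group with the Howe--Moore property.

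We show that part of Bruhat--Tits theory holds for all such groups. Their maximal pro-$p$ subgroups are conjugate, and they act on a contractible complex assembled from the $p$-subgroup complexes of finite groups. If there are finitely many conjugacy classes of maximal open subgroups, the action is cocompact and the group is compactly presented. We then prove a converse to the Tits--Prasad theorem. If the maximal open subgroups contain maximal pro-$p$ subgroups and are of Lie type, then the group is Gromov hyperbolic, or acts chamber transitively on a two-dimensional affine building, or is a simple algebraic group over a local field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Primitive groups with few open subgroups}

Let $\cP$ be the class of closed, nonregular, primitive permutation groups with finite suborbits. With the permutation topology these groups are totally disconnected and locally compact (\emph{tdlc}), and point stabilisers are compact and open. Smith \cite{Smith} proved that an infinite group in $\cP$ lies in a wreath product (type PA), lies in a box product (type BP), or is one-ended and almost topologically simple (type OAS). The first two types reduce to smaller groups. The finite O'Nan--Scott theorem is followed by the classification of the finite simple groups, but nothing comparable is available for type OAS.

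A tdlc group has \emph{few open subgroups} if each of its proper open subgroups is compact. Smith's nondiscrete examples of type OAS are taken from this class. It contains the isotropic simple algebraic groups over non-archimedean local fields, by a theorem of Tits and Prasad \cite{Prasad}, and the complete Kac--Moody groups of affine or compact hyperbolic type \cite{CaMa}. It also contains every tdlc group with the Howe--Moore property \cite{CCLTV}. In the algebraic and Kac--Moody cases one starts from a building and deduces that there are few open subgroups. Our aim is to argue in the other direction.

Fix a prime $p$. Let $\cF_p$ be the class of groups in $\cP$ that have few open subgroups and whose point stabilisers are infinite and virtually pro-$p$. As topological groups, these are exactly the nondiscrete, compactly generated, topologically simple tdlc groups with few open subgroups and an open pro-$p$ subgroup (Lemma~\ref{lem:few}).

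\subsection{Sylow subgroups, radical subgroups and Lie type}

Let $G$ be a tdlc group with an open pro-$p$ subgroup. A \emph{Sylow subgroup} of $G$ is a maximal open pro-$p$ subgroup. For $K\le G$ compact and open, $O_p(K)$ is the largest normal pro-$p$ subgroup of $K$, and $O^{p'}(K)$ is the subgroup generated by the Sylow subgroups of $K$. The group $K/O_p(K)$ is finite. An open pro-$p$ subgroup $D$ is \emph{radical} if $N_G(D)$ is compact and $D=O_p(N_G(D))$. The largest rank of an elementary abelian $p$-subgroup of a finite group $H$ is written $m_p(H)$.

A \emph{classifying space} for $G$ is a $G$-CW complex with compact open stabilisers in which the fixed set of every compact subgroup is contractible.

We say that a finite group is of \emph{Lie type} if it is a quotient of $\mathbf H^F$ by a central subgroup, where $\mathbf H$ is a simply connected semisimple group over $\overline{\mathbb F}_p$ (possibly trivial) and $F$ is a Steinberg endomorphism.

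\begin{definition}
The group $G$ has \emph{Lie type} if every compact open subgroup lies in a compact open subgroup $K$ such that $K$ contains a Sylow subgroup of $G$ and $O^{p'}(K)/O_p(K)$ is of Lie type.
\end{definition}

For $G\in\cF_p$ this is a condition on the maximal open subgroups, that is, on the point stabilisers in the continuous primitive actions of $G$. It concerns these subgroups one at a time. Nothing is assumed about how they intersect, or about the number of their conjugacy classes.

\subsection{Theorems for permutation groups}

\begin{theorem}\label{thm:general}
Let $G\in\cF_p$.
\begin{enumerate}
\item Every pro-$p$ subgroup of $G$ lies in a Sylow subgroup, and all Sylow subgroups are conjugate.
\item The group $G$ has a classifying space of dimension $\sup_D m_p(N_G(D)/D)$, where $D$ ranges over the radical subgroups.
\item The group $G$ has a cocompact classifying space if and only if it has finitely many conjugacy classes of maximal open subgroups. In that case $G$ is compactly presented.
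\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ends}
Every $G\in\cF_p$ contains an element of prime order different from $p$. If $G$ is of type OAS, then it has a maximal open subgroup $K$ such that the Sylow $p$-subgroups of $K/O_p(K)$ are not cyclic.
\end{corollary}

We call $G$ \emph{algebraic} if it is isomorphic to $\mathbf G(k)$ modulo its centre, where $k$ is a non-archimedean local field and $\mathbf G$ is a simply connected, absolutely almost simple, isotropic $k$-group. Our main result is the following.

\begin{theorem}\label{thm:main}
If $G\in\cF_p$ has Lie type, then precisely one of the following holds.
\begin{enumerate}
\item[(HYP)] $G$ acts properly and cocompactly on a locally finite $\mathrm{CAT}(-1)$ complex. In particular $G$ is Gromov hyperbolic.
\item[(AFF)] $G$ acts properly and chamber transitively on a thick, locally finite, irreducible affine building of dimension two.
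\item[(ALG)] $G$ is algebraic, of $k$-rank at least three.
\end{enumerate}
\end{theorem}

The \emph{rank} of a subgroup $K$ as in the definition above is the rank of the building of $O^{p'}(K)/O_p(K)$.

\begin{corollary}\label{cor:alg}
A tdlc group is algebraic of $k$-rank at least three, with $k$ of residue characteristic $p$, if and only if it lies in $\cF_p$, has Lie type, is not Gromov hyperbolic, and has a maximal open subgroup of rank at least three.
\end{corollary}

\subsection{Theorems for topological groups}

Most of the argument needs less. Let $\cN_p$ be the class of tdlc groups that have at least one Sylow subgroup and in which every compact open subgroup has compact normaliser. This class contains $\cF_p$, and other primitive groups as well (Proposition~\ref{prop:fg}).

\begin{theorem}\label{thm:sylow}
Let $G\in\cN_p$ and let $S$ be a Sylow subgroup.
\begin{enumerate}
\item Every pro-$p$ subgroup of $G$ is conjugate to a subgroup of $S$, and $G$ is unimodular.
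\item For each open pro-$p$ subgroup $D$ there is a radical subgroup $D^*\ge D$ with $N_G(D)\le N_G(D^*)$.
\item If $A\le S$ and $A^g\le S$, then $g=g_1\cdots g_r$, where each $g_i$ normalises a radical subgroup $D_i$ with $A^{g_1\cdots g_{i-1}}\le D_i\le S$.
\end{enumerate}
\end{theorem}

For a finite group $H$, let $\cA_p(H)$ be the poset of its nontrivial elementary abelian $p$-subgroups.

\begin{theorem}\label{thm:complex}
Every $G\in\cN_p$ has a classifying space that is built by equivariantly attaching one cone on $|\cA_p(N_G(D)/D)|$ for each radical subgroup $D$.
\end{theorem}

\begin{theorem}\label{thm:cat}
If $G\in\cN_p$ is compactly generated and has Lie type, then $G$ acts properly and cocompactly on a locally finite $\mathrm{CAT}(0)$ complex.
\end{theorem}

\subsection{Comparisons with earlier results}

The three parts of Theorem~\ref{thm:sylow} are analogues of theorems of Sylow, of Borel and Tits, and of Alperin. The inductions are those of finite group theory \cite{Alperin}, with Haar measure in place of order. Reid's Sylow theory \cite{Reid} applies to all tdlc groups, but gives conjugacy only up to commensurability. Fusion in profinite groups is treated in \cite{StSy}. Theorem~\ref{thm:complex} uses the methods of Quillen \cite{Quillen} and Bouc \cite{Bouc}.

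Buildings have been recognised from a given system of parabolic subgroups by Tits \cite{TitsLocal} and Niles \cite{Niles}. In Theorem~\ref{thm:main} no such system is given, and the main point is to show that the geometry we find is simply connected and of finite rank. Other characterisations of algebraic groups among tdlc groups assume a linear open subgroup \cite{CaSt}, or an action on a $\mathrm{CAT}(0)$ space \cite{CaMo}. For recent work on the Howe--Moore property for groups already acting on buildings, see \cite{CaTh}.

These results fall short of a classification of type OAS, or even of $\cF_p$. We do not know whether every group in $\cF_p$ has finitely many classes of maximal open subgroups. We do not prove that groups of type AFF are algebraic. Nor do we answer the question of Caprace, Reid and Willis \cite[Question 3]{CRW} whether a nondiscrete, compactly generated, topologically simple tdlc group can have only trivial contraction groups.

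\section{Preliminaries}

\subsection{Topological groups}

We write $A^g=g^{-1}Ag$. We use Sylow's theorem for profinite groups, and the fact that a proper open subgroup of a pro-$p$ group is properly contained in its normaliser.

\begin{lemma}\label{lem:few}
Every group in $\cF_p$ is compactly generated and topologically simple. Conversely, let $G$ be a nondiscrete, compactly generated, topologically simple tdlc group with few open subgroups and an open pro-$p$ subgroup. Then $G\in\cN_p$, every compact open subgroup lies in a compact maximal subgroup $K$, and $G$ acting on $G/K$ lies in $\cF_p$.
\end{lemma}

\begin{proof}
A group $G\in\cF_p$ is generated by a point stabiliser and one further element. A nontrivial closed normal subgroup $N$ is transitive, so $G/N$ is profinite. As $G$ is noncompact and has few open subgroups, it has no proper open subgroup of finite index. Hence $N=G$.

For the converse, note that $G$ is noncompact and has no compact open normal subgroup. The normaliser of a compact open subgroup is therefore open and proper, so it is compact. The union of an ascending chain of compact open subgroups is open, and is proper because $G$ is compactly generated. It is thus compact, and the chain terminates. This gives both a Sylow subgroup and the subgroup $K$. The action on $G/K$ is faithful by simplicity, and is closed with finite suborbits because $K$ is compact and open.
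\end{proof}

\begin{lemma}\label{lem:rad}
If $D$ is radical and $N_G(D)\le K$ with $K$ compact and open, then $O_p(K)\le D$.
\end{lemma}

\begin{proof}
The pro-$p$ group $Q=DO_p(K)$ is normalised by $N_G(D)$. So $N_Q(D)$ is a normal pro-$p$ subgroup of $N_G(D)$ and equals $D$. Hence $Q=D$.
\end{proof}

\subsection{Posets of $p$-subgroups}\label{sub:posets}

The order complex of a poset $\mathcal Q$ is written $|\mathcal Q|$, and the cone on the empty set is a point. Two equivariant poset maps $f\le f'$ are equivariantly homotopic. A nonempty poset in which any two elements have a lower bound is contractible.

Let $\cS_p(H)$ be the poset of nontrivial $p$-subgroups of a finite group $H$. If $O_p(H)\ne1$, then the inequalities $Q\le QO_p(H)\ge O_p(H)$ contract $\cS_p(H)$ equivariantly. The inclusions into $\cS_p(H)$ of $\cA_p(H)$, and of the poset of nontrivial radical $p$-subgroups, are $H$-homotopy equivalences \cite{Quillen,Bouc,ThWe}.

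\subsection{Finite groups of Lie type}

Let $L$ be a finite group of Lie type. Its Sylow $p$-subgroups are the chambers of a thick spherical building $\Delta(L)$, on which $L$ acts strongly transitively and preserving types. For a residue $R$, let $L_R$ be the subgroup generated by the chambers of $R$. We use the following standard facts \cite[Chapters 2 and 3]{GLS}.
\begin{enumerate}
\item[(L1)] The Sylow $p$-subgroups of $L_R$ are the chambers of $R$, and $L_R/O_p(L_R)$ is of Lie type with building $R$.
\item[(L2)] The map $R\mapsto O_p(L_R)$ is an anti-isomorphism from the poset of residues to the poset of radical $p$-subgroups, and $L_R=O^{p'}(N_L(O_p(L_R)))$.
\item[(L3)] For a chamber $U$, the group $N_L(U)$ is generated by the groups $N_{L_\Pi}(U)$, where $\Pi$ ranges over the panels containing $U$.
\item[(L4)] If $\Delta(L)$ is a generalised digon, then $L$ is a central product of two groups of Lie type of rank one.
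\end{enumerate}

\begin{lemma}\label{lem:residue}
A subgroup $Y\le L$ generated by a nonempty set of Sylow $p$-subgroups equals $L_R$ for some residue $R$.
\end{lemma}

\begin{proof}
Let $R$ be the set of chambers contained in $Y$, and let $U,U'\in R$ be distinct. Let $U'',U'$ be the last two chambers of a minimal gallery from $U$ to $U'$, and let $\Pi$ be their common panel. Then $U$ contains a root group transitive on $\Pi\setminus\{U''\}$, and $U'$ contains one transitive on $\Pi\setminus\{U'\}$. Since $|\Pi|\ge3$, we have $\Pi\subseteq R$. By induction, $U$ and $U'$ are joined by a gallery whose panels lie in $R$. As $Y$ is transitive on $R$ and preserves types, $R$ is a residue.
\end{proof}

\subsection{Davis complexes}

Let $W_J$ be a Coxeter group with finite generating set $J$. A subset $T\subseteq J$ is \emph{spherical} if $W_T$ is finite. Let $C_J$ be the order complex of the poset of spherical subsets, including $\emptyset$. For $x\in C_J$, let $T(x)$ be the least vertex of the smallest simplex containing $x$.

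The Davis complex $\Sigma_J$ is the quotient of $W_J\times C_J$ by the relation $(w,x)\sim(ww',x)$ for $w'\in W_{T(x)}$. It is the barycentric subdivision of a complex of Euclidean Coxeter polytopes, which we take with all edges of equal length. Diagram automorphisms then act isometrically on $C_J$. Let $\Lambda_J(T)$ be the link of a polytope of type $T$. The link of the vertex $T$ in $C_J$ is the spherical join of $\Lambda_J(T)$ with a chamber of the Coxeter sphere of $W_T$.

The following are theorems of Moussong \cite{Moussong}; see \cite[Chapter 12]{Davis}.
\begin{enumerate}
\item[(D1)] The complex $\Sigma_J$ is $\mathrm{CAT}(0)$. In particular each $\Lambda_J(T)$ is $\mathrm{CAT}(1)$.
\item[(D2)] Suppose $J$ has no irreducible affine subset of size at least three, and no two disjoint commuting nonspherical subsets. Then $\Sigma_J$ becomes $\mathrm{CAT}(-1)$ when its polytopes are replaced by sufficiently small hyperbolic ones.
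\end{enumerate}
We also need a known consequence of (D1).
\begin{enumerate}
\item[(D3)] If $J\subseteq J'$, then $\Sigma_J\to\Sigma_{J'}$ is an isometric embedding.
\end{enumerate}
Indeed, in the Davis complex of $W_{J'}*_{W_J}W_{J'}$, which contains $\Sigma_{J'}$, the subcomplex $\Sigma_J$ is the fixed set of the isometry exchanging the two factors. It is therefore convex there, and (D3) follows.

\section{The proof part I: Sylow subgroups}

Throughout this section and the next two, $G\in\cN_p$ and $S$ is a Sylow subgroup. We write $N(D)$ for $N_G(D)$, and $\mu$ for a Haar measure.

\begin{proof}[Proof of Theorem~\ref{thm:sylow}]
(1) Let $G^c$ be the subgroup generated by all compact open subgroups. Conjugation by elements of $G^c$ preserves $\mu$. We show that every open pro-$p$ subgroup $T$ has a $G^c$-conjugate inside $S$, by induction on $|S:D|$, where $D=S\cap T$.

We may assume $D\ne T$. Then $D\ne S$ by the maximality of $S$. So $N_S(D)$ and $N_T(D)$ both contain $D$ properly. Choose a Sylow subgroup $R\ge N_S(D)$ of the compact group $N(D)$, and $n\in N(D)$ with $N_T(D)^n\le R$. Since $S\cap R>D$, induction gives $a\in G^c$ with $R^a\le S$. Now
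\[\mu(S\cap T^{na})\ge\mu(N_T(D)^{na})>\mu(D),\]
so the inductive hypothesis applies to $T^{na}$.

For $g\in G$ we obtain $a\in G^c$ with $S^{ga}\le S$, and equality holds because $S^{ga}$ is maximal. Thus $ga\in N(S)\le G^c$. Hence $G=G^c$ and $G$ is unimodular. Finally, any pro-$p$ subgroup $Q$ normalises the open subgroup $V=\bigcap_{q\in Q}S^q$, so it lies in the open pro-$p$ group $QV$.

(2) Put $D_0=D$ and $D_{i+1}=O_p(N(D_i))$. Then $D_i\le D_{i+1}$ and $N(D_i)\le N(D_{i+1})$. By (1) we have $\mu(D_i)\le\mu(S)$, so the sequence is eventually constant. Take $D^*$ to be its limit.

(3) Say that $g$ is \emph{good for $A$} if it has the stated decomposition. If $g$ is good for $A$, then it is good for every subgroup of $A$, and $g^{-1}$ is good for $A^g$. If also $h$ is good for $A^g$, then $gh$ is good for $A$. Since $A\le S\cap S^{g^{-1}}$, it suffices to show that $g$ is good for $D$ whenever $D$ is open and $D,D^g\le S$. We use induction on $|S:D|$. The case $D=S$ holds because $S$ is radical.

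Let $D<S$. Choose a Sylow subgroup $R\ge N_S(D)$ of $N(D)$, and $a\in G$ with $R^a\le S$. By induction $a$ is good for $N_S(D)$, and so for $D$. Choose $n\in N(D)$ with $N_S(D^g)^{g^{-1}n}\le R$, and put $c=g^{-1}na$. By induction $c$ is good for $N_S(D^g)$, and so for $D^g$. Hence $c^{-1}$ is good for $D^{gc}=D^a$.

The element $n^a$ normalises $O_p(N(D^a))$, which lies in $R^a\le S$. If this group equals $D^a$, then $D^a$ is radical; if it is larger, induction applies. In both cases $n^a$ is good for $D^a$. Therefore $g=a\,n^a\,c^{-1}$ is good for $D$.
\end{proof}

By (1), every open pro-$p$ subgroup $D$ has $\mu(D)=p^{-d}\mu(S)$ for an integer $d\ge0$. We call $d$ the \emph{depth} of $D$. It is invariant under conjugation.

\section{The proof part II: A contractible complex}

Let $\cO$ be the poset of open pro-$p$ subgroups of $G$, and let $\cO_d$ consist of those of depth at most $d$. From now on $G$ acts on its subgroups on the left, by conjugation.

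\begin{lemma}\label{lem:O}
The complex $|\cO|$ is a classifying space for $G$. For $D\in\cO$, the natural inclusion of $\cS_p(N(D)/D)$ in $\cO_{>D}$ is an $N(D)$-homotopy equivalence.
\end{lemma}

\begin{proof}
Stabilisers are compact and open because $G\in\cN_p$. If $C$ is a compact subgroup, then $\cO^C$ contains $\bigcap_{c\in C}S^c$ and is closed under finite intersections, so it is contractible.

For $E\in\cO_{>D}$ we have $D<N_E(D)\le E$. Thus $E\mapsto N_E(D)$ is an equivariant deformation retraction onto $\{E: D<E\le N(D)\}$, and this poset is $\cS_p(N(D)/D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Distinct subgroups of equal depth are incomparable. So $|\cO_d|$ is obtained from $|\cO_{d-1}|$ by attaching a cone on $|\cO_{>D}|$ for each $D$ of depth $d$. Apply Lemma~\ref{lem:O} and Section~\ref{sub:posets}. If $D$ is not radical, the base of its cone is $N(D)$-contractible, so the cone deformation retracts equivariantly onto its base. If $D$ is radical, the cone deformation retracts equivariantly onto the union of its base and the cone on $|\cA_p(N(D)/D)|$.

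Start with $E_{-1}=\emptyset$, and suppose we have a cellular $G$-homotopy equivalence $f_{d-1}:|\cO_{d-1}|\to E_{d-1}$. Form $E_d$ by attaching along $f_{d-1}$ the cones on $|\cA_p(N(D)/D)|$ for the radical subgroups $D$ of depth $d$. By the gluing lemma, $f_{d-1}$ extends to a cellular $G$-homotopy equivalence $|\cO_d|\to E_d$. Put $E=\bigcup_dE_d$. The resulting map $|\cO|\to E$ is a weak equivalence on all fixed sets, so $E$ is a classifying space.
\end{proof}

\section{The proof part III: $G$ has Lie type}

In this section $G$ is also compactly generated and has Lie type. A \emph{parahoric} is a compact subgroup generated by a nonempty set of Sylow subgroups of $G$. Let $\cX$ be the poset of parahorics.

A parahoric $P$ lies in a subgroup $K$ as in the definition of Lie type. By Lemma~\ref{lem:residue} and (L1), the group $P/O_p(P)$ is of Lie type. Write $\Delta(P)$ for its building. The chambers of $\Delta(P)$ are the Sylow subgroups in $P$, and its residues correspond to the parahorics in $P$.

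\begin{proposition}\label{prop:contractible}
The complex $|\cX|$ is contractible.
\end{proposition}

\begin{proof}
By (L2), the map $f:\cX\to\cO$, $P\mapsto O_p(P)$, strictly reverses order. We first show that it is a bijection onto the set of radical subgroups.

Let $D$ be radical, and choose $K\ge N(D)$ as in the definition of Lie type. By Lemma~\ref{lem:rad}, $D/O_p(K)$ is a radical $p$-subgroup of $K/O_p(K)$, and hence of its normal subgroup $O^{p'}(K)/O_p(K)$. By (L2), $O^{p'}(N(D))$ is a parahoric, and $f$ maps it to $D$.

Conversely, let $P$ be a parahoric and $D=O_p(P)$. The group $O_p(N(D))$ lies in every Sylow subgroup of $N(D)$. These include the Sylow subgroups of $P$, whose intersection is $D$. So $D$ is radical. Moreover $P\le O^{p'}(N(D))$, and these two parahorics have the same image under $f$, so they are equal.

Let $\cX_d=f^{-1}(\cO_d)$. Then $|\cX_d|$ is obtained from $|\cX_{d-1}|$ by attaching a cone on $|\cX_{<P}|$ for each $P$ such that $D=f(P)$ has depth $d$. By (L2), $f$ identifies $|\cX_{<P}|$ with the complex of nontrivial radical $p$-subgroups of $P/D$. Also $\cS_p(P/D)=\cS_p(N(D)/D)$. Section~\ref{sub:posets} and Lemma~\ref{lem:O} now show that $f:|\cX_{<P}|\to|\cO_{>D}|$ is a homotopy equivalence. The remaining cones in $|\cO_d|$ have contractible bases. By induction and the gluing lemma, $|\cX_d|\to|\cO_d|$ is a homotopy equivalence for all $d$. Hence $|\cX|\simeq|\cO|$, which is contractible.
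\end{proof}

Let $\{P_i:i\in I\}$ be the set of parahorics of rank one containing $S$. At this stage $I$ might be infinite. The finite group $N(S)/S$ acts on $I$. For $T\subseteq I$ put $P_T=\langle S,P_i:i\in T\rangle$. The parahorics containing $S$ are the compact groups $P_T$, and for these $T$ is the set of panels of $\Delta(P_T)$ containing $S$.

For $i\ne j$, put $m_{ij}=m$ if $P_{\{i,j\}}$ is compact and its building is a generalised $m$-gon. Otherwise put $m_{ij}=\infty$. This is an $N(S)$-invariant Coxeter matrix on $I$. Since a parahoric preserves types in its own building, we have:
\begin{equation}\label{eq:types}
\text{if $P_T$ is compact, then $N_{P_T}(S)$ fixes $T$ pointwise.}
\end{equation}

\begin{lemma}\label{lem:spherical}
The group $P_T$ is compact if and only if $T$ is spherical.
\end{lemma}

\begin{proof}
If $P_T$ is compact, then $W_T$ is the Weyl group of $\Delta(P_T)$ and is finite.

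Suppose $W_T$ is finite, and let $A$ be the pointwise stabiliser of $T$ in $N(S)$. Each $Q_i=P_iA$ with $i\in T$ is a compact subgroup. By \eqref{eq:types} applied to pairs, $A$ contains $N_{P_i}(S)$. By (L3) it contains $N_{P_{\{i,j\}}}(S)$ for all $i,j\in T$. The Bruhat decomposition of $P_{\{i,j\}}$ then gives
\[Q_iQ_jQ_i\cdots=P_{\{i,j\}}A=Q_jQ_iQ_j\cdots,\]
with $m_{ij}$ factors on each side. Also $Q_iQ_i=Q_i$. By Tits' solution of the word problem in Coxeter groups, a product of the $Q_i$ can be shortened whenever it has more factors than the length of the longest element of $W_T$. So the open subgroup $P_T$ lies in a finite union of compact sets.
\end{proof}

The group $N(S)$ may permute $I$ nontrivially, so we cannot yet assign types to panels. We work with complexes that allow for this. Call $(J,A)$ \emph{admissible} if $J\subseteq I$ and $S\le A\le N(S)$, the group $A$ stabilises $J$ and contains $N_{P_j}(S)$ for all $j\in J$, and $\langle A,P_J\rangle=G$. For such a pair let $X(J,A)$ be the quotient of $G\times C_J$, with $G$ discrete, by the equivalence relation
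\[(g,x)\sim(gha,a^{-1}x)\qquad(h\in P_{T(x)},\ a\in A).\]
It is connected because $\langle A,P_J\rangle=G$.

By Lemma~\ref{lem:spherical} we may identify $C_I$ with $|\cX_{\ge S}|$. Sylow's theorem, in $G$ and in each parahoric, shows that $(g,x)\mapsto gx$ identifies the quotient $X(I,N(S))$ with $|\cX|$. As this is connected, $(I,N(S))$ is admissible. When $J$ is finite, we give $X(J,A)$ the piecewise Euclidean metric coming from $C_J$.

\begin{lemma}\label{lem:links}
Let $(J,A)$ be admissible with $J$ finite. The link of the vertex $[1,T]$ of $X(J,A)$ is the spherical join $\Delta(P_T)*\Lambda_J(T)$. Consequently $X(J,A)$ is locally $\mathrm{CAT}(0)$. If $(J',A')$ is another such pair, with $J\subseteq J'$ and $A\le A'$, then $X(J,A)\to X(J',A')$ is locally an isometric embedding.
\end{lemma}

\begin{proof}
The open star of $[1,T]$ consists of the points $[h,x]$ with $h\in P_T$ and $x$ in the open star of $T$ in $C_J$. Suppose two such pairs $(h,x)$ and $(h',x')$ are equivalent. Then $h^{-1}h'=h_0a$ and $x'=a^{-1}x$, with $h_0\in P_{T(x)}\le P_T$ and $a\in A$. Thus $a\in A\cap P_T$, and this group equals $N_{P_T}(S)$ by (L3). Applying \eqref{eq:types} to the greatest vertex of the smallest simplex containing $x$, we see that $a$ fixes $x$.

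So the pairs are equivalent precisely when $x=x'$ and $h^{-1}h'$ lies in the standard parabolic subgroup $P_{T(x)}N_{P_T}(S)$ of $P_T$. This is the relation that assembles $\Delta(P_T)$ from its chambers, so the link is as stated. Spherical buildings are $\mathrm{CAT}(1)$, as are joins of $\mathrm{CAT}(1)$ spaces. By (D1) and the link condition \cite[II.5.2]{BH}, $X(J,A)$ is locally $\mathrm{CAT}(0)$.

On vertex links, the map to $X(J',A')$ is the join of the identity with the inclusion $\Lambda_J(T)\to\Lambda_{J'}(T)$. By (D3) this preserves distances truncated at $\pi$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:finite}
If $(J,A)$ is admissible and $J$ is finite, then $J=I$ and $A=N(S)$.
\end{proposition}

\begin{proof}
A locally isometric embedding of complete, connected, locally $\mathrm{CAT}(0)$ spaces is injective on fundamental groups, and lifts to an isometric embedding of universal covers \cite[II.4.14]{BH}.

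Fix $i\in I$. The complex $|\cX|$ is the directed union of the subcomplexes $X(J',N(S))$, where $J'$ ranges over the finite $N(S)$-invariant sets containing $J\cup\{i\}$. By Lemma~\ref{lem:links}, the inclusions between them are injective on fundamental groups. Their union is simply connected by Proposition~\ref{prop:contractible}. Hence each of them is simply connected, and so $\mathrm{CAT}(0)$.

It follows that $X(J,A)\to X(J',N(S))$ is an isometric embedding. On the vertices $[g,\emptyset]$ it is the map $G/A\to G/N(S)$, so $A=N(S)$. Its image is convex and contains every Sylow subgroup. Let $S'\ne S$ be a Sylow subgroup in $P_i$. The path $S,P_i,S'$ has angle $\pi$ at $P_i$, so it is a geodesic. Hence $P_i$ is a vertex of $X(J,N(S))$, which means that $i\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
We have $G=\langle N(S),P_I\rangle$. Since $G$ is compactly generated, $(J,N(S))$ is admissible for some finite $N(S)$-invariant set $J$. By Proposition~\ref{prop:finite}, $I$ is finite. So $G$ acts cocompactly on $|\cX|$. Stabilisers are compact and open, so the complex is locally finite and the action is proper. It is $\mathrm{CAT}(0)$ by Lemma~\ref{lem:links} and Proposition~\ref{prop:contractible}.
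\end{proof}

\section{The proof part IV: Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Parts (1) and (2) follow from Lemma~\ref{lem:few} and Theorems~\ref{thm:sylow} and~\ref{thm:complex}.

For (3), let $D$ be radical and choose a maximal open subgroup $K\ge N(D)$. Then $O_p(K)\le D\le K$ by Lemma~\ref{lem:rad}, which leaves finitely many possibilities for $D$ once $K$ is given. So if there are finitely many classes of maximal open subgroups, there are finitely many classes of radical subgroups, and the space in Theorem~\ref{thm:complex} is cocompact. A group acting properly and cocompactly on a simply connected, locally finite complex is compactly presented \cite[Chapter 8]{CdlH}. Conversely, in any classifying space each maximal open subgroup is the stabiliser of a cell.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
Let $E$ be the space constructed for Theorem~\ref{thm:complex}. It is connected, whereas $E_0=G/N(S)$ is infinite and discrete. So some radical subgroup $D$ is not a Sylow subgroup. The finite group $N(D)/D$ is nontrivial and has no nontrivial normal $p$-subgroup, so a prime $\ell\ne p$ divides its order. A Sylow pro-$\ell$ subgroup of $N(D)$ is then finite and nontrivial.

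Suppose that $K/O_p(K)$ has cyclic Sylow $p$-subgroups for every maximal open subgroup $K$. By Lemma~\ref{lem:rad}, the same holds for $N(D)/D$ whenever $D$ is radical. So $E$ is a tree. Being compactly generated, $G$ acts cocompactly on a subtree, which is locally finite and unbounded. Hence $G$ has more than one end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the notation of the previous section. The set $I$ is finite. Since $G$ has few open subgroups, Lemma~\ref{lem:spherical} gives $P_J=G$ for every nonspherical $J\subseteq I$.

We claim that $I$ has no two disjoint commuting nonspherical subsets $J_1,J_2$. Suppose otherwise, and fix $j\in J_2$. Write $O^p(P)$ for the smallest closed normal subgroup of a profinite group $P$ with pro-$p$ quotient. For $i\in J_1$, (L4) provides an open normal subgroup $M$ of $P_{\{i,j\}}$ such that $P_j=MS$. So $O^p(P_j)=O^p(M)$ is normalised by $P_i$. As $P_{J_1}=G$, the nontrivial compact group $O^p(P_j)$ is normal in $G$. This contradicts simplicity and proves the claim.

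Suppose that $I$ has no irreducible affine subset of size at least three. Give $C_I$ the piecewise hyperbolic metric from (D2). The computation in Lemma~\ref{lem:links} is unchanged: each vertex link of $|\cX|$ is the join of a spherical building with the link of a polytope in the $\mathrm{CAT}(-1)$ complex $\Sigma_I$. So $|\cX|$ is locally $\mathrm{CAT}(-1)$. It is simply connected, and so $G$ is of type HYP.

Now suppose that $J\subseteq I$ is irreducible affine with $|J|\ge3$, and let $A$ be its pointwise stabiliser in $N(S)$. All pairs in $J$ are spherical, so $(J,A)$ is admissible by \eqref{eq:types}. By Proposition~\ref{prop:finite}, $J=I$ and $N(S)$ acts trivially on $I$. Thus $G/N(S)$, with the cosets of $P_iN(S)$ as its $i$-panels, is a connected chamber system of type $W_I$. Its spherical residues are the buildings $\Delta(P)$.

Tits' theorem \cite{TitsLocal} (see \cite[Chapter 4]{Ronan}) says that the universal $2$-cover of such a chamber system is a building $\Delta$, provided the spherical residues of rank three are buildings. Buildings have no proper connected $2$-covers, so the covering map is bijective on spherical residues. It therefore induces a covering of $|\cX|$, which is trivial by Proposition~\ref{prop:contractible}. Hence $\Delta=G/N(S)$. This building is thick and locally finite, and $G$ acts on it properly and chamber transitively. If $|I|=3$, then $G$ is of type AFF.

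If $|I|\ge4$, then $\Delta$ has dimension at least three. By Tits' classification \cite{TitsAffine,Weiss}, it is the Bruhat--Tits building of an algebraic group $G^+$, and $G^+$ is closed, normal and cocompact in $\Aut\Delta$. The topologically simple group $G$ is a closed subgroup of $\Aut\Delta$ with trivial image in the profinite group $\Aut\Delta/G^+$. So $G\le G^+$. Being cocompact and unimodular, $G$ has finite covolume in $G^+$. A nondiscrete closed subgroup of finite covolume in $G^+$ is the whole group \cite[Section II.5]{Margulis}. Hence $G$ is of type ALG.

The three types exclude one another, since the largest dimension of a quasi-flat in $G$ is respectively one, two, and at least three.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Suppose the conditions hold. Then $G$ is not of type HYP, so $I$ is irreducible affine in the proof above. It has a spherical subset of size three, so $|I|\ge4$ and $G$ is of type ALG.

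Conversely, an algebraic group is simple and compactly generated, and has few open subgroups \cite{Prasad}. By Bruhat--Tits theory \cite{TitsCorvallis}, its maximal compact subgroups are its maximal parahoric subgroups. Each contains a pro-$p$ Iwahori subgroup, and has a finite reductive quotient whose building has rank equal to the $k$-rank. When this is at least two, the affine building contains a flat plane and the group is not hyperbolic.
\end{proof}

\section{Examples}

\subsection{Groups of Lie type}
Algebraic groups of $k$-rank one, two, and at least three have types HYP, AFF and ALG respectively. The type-preserving automorphism group of the trivalent tree lies in $\cF_2$ and has type HYP. So do the simple complete Kac--Moody groups of compact hyperbolic type over finite fields, with $p$ the characteristic in place of $2$; see \cite{CaMa}.

The group $\mathrm{PSL}_2(\mathbb Q_p)$ is primitive on each of its two vertex orbits in its tree, and has infinitely many ends. An element fixing a half-tree pointwise fixes infinitely many points of the projective line, so it is trivial. This disproves the conjecture in \cite{Smith} that primitive groups with finite suborbits and more than one end have property~H, which requires every half-tree to have a nontrivial pointwise stabiliser.

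\subsection{The hypotheses}
Nondiscreteness is essential. A Tarski monster of exponent $p$ \cite{Olshanskii} is a one-ended discrete group in $\cP$ with few open subgroups, and it fails both conclusions of Corollary~\ref{cor:ends}.

In the class $\cN_p$, a maximal compact subgroup need not contain a Sylow subgroup. The Sylow subgroups of $\mathrm{PGL}_2(\mathbb Q_2)$ are the setwise stabilisers of edges of its tree, and they fix no vertex.

\subsection{Finitely generated stabilisers}
Theorems~\ref{thm:sylow}, \ref{thm:complex} and~\ref{thm:cat} also apply to some primitive groups with noncompact proper open subgroups.

\begin{proposition}\label{prop:fg}
Let $G\in\cP$ have an infinite, topologically finitely generated, virtually pro-$p$ point stabiliser $U$. If $G$ has no infinite ascending chain of compact open subgroups, then $G\in\cN_p$.
\end{proposition}

\begin{proof}
The chain condition gives a Sylow subgroup. Let $D$ be compact and open, and choose an open normal subgroup $V$ of $U$ inside $D$. As $V$ is nontrivial and fixes a point, it is not normal in $G$. So $N_G(V)=U$ by primitivity. The group $D$ is topologically finitely generated, so it has finitely many open subgroups of index $|D:V|$, and $N_G(D)$ permutes them. Hence $N_G(D)\cap U$ has finite index in $N_G(D)$, and $N_G(D)$ is compact.
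\end{proof}

\end{document}
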